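# One test function proves the Orlicz optimality of the Cwikel–Solomyak estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev and Zanin proved that $L\log L$ is the largest Orlicz space for which the critical Cwikel estimate on $\mathbb T^d$ holds, even in operator norm. We prove this for every dimension and every Orlicz function by testing on one trigonometric polynomial. The proof takes half a page and uses nothing beyond Parseval's identity. We also give short, self-contained proofs of their other principal results: the sharp Marcinkiewicz bound, the optimal critical Sobolev embedding, and the distributional Sobolev inequality.

## 1. Introduction

Let $d\ge1$, $J=(1-\Delta)^{-d/4}$ and $A_f=JM_fJ$, where $M_f$ is multiplication by $f$. The Cwikel–Solomyak estimate is
$$\|A_f\|_{\mathcal L_{1,\infty}}\le c_d\|f\|_{L\log L(\mathbb T^d)}.$$
It is due to Solomyak [So] for even $d$ and to Sukochev and Zanin [SZ2] for all $d$. The main theorem of [SZ] says that no larger Orlicz space will do, even if the left side is weakened to the operator norm $\|A_f\|$.

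An *Orlicz function* is a convex function $N:[0,\infty)\to[0,\infty)$ with $N(0)=0$ and $N\not\equiv0$. The space $L_N$ has norm $\|f\|_{L_N}=\inf\{a>0:\int N(|f|/a)\le1\}$. The choice $N(v)=v\log(e+v)$ gives $L\log L$.

**Theorem 1** ([SZ, Corollary 22]). *Let $N$ be an Orlicz function. If $\|A_f\|\le C\|f\|_{L_N}$ for all $f\in L_N(\mathbb T^d)$, then $L_N(0,1)\subset L\log L(0,1)$.*

### Previous proofs

The only proof of Theorem 1 in this generality that I know is the one in [SZ]. It proceeds through:

1. a lower bound for $J$ on $\mathbb R^d$, obtained from Macdonald function asymptotics;
2. an optimal range theorem for a Hardy-type operator;
3. Lorentz–Marcinkiewicz duality;
4. an imported transference lemma from $\mathbb R^d$ to $\mathbb T^d$, whose error term must be estimated and absorbed;
5. a comparison of Orlicz and Marcinkiewicz spaces.

Liu and Zhang [LZ] recently simplified the proof of the Cwikel–Solomyak estimate itself, but they quote [SZ] for its optimality. Shargorodsky [Sh, Theorem 9.4] proved a planar analogue under an extra condition on $N$. One can also approach Theorem 1 through the sharpness of Trudinger's embedding [HMT, EGO]. That route requires Orlicz duality and Sobolev norm estimates for logarithmic test functions.

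The critical embedding in Theorem 2(a) below goes back to Hansson [Ha] and Brezis–Wainger [BW], and its optimality to Cwikel–Pustylnik [CP]. The usual proof combines kernel estimates with O'Neil's convolution inequality, as in [BW, SZ] and the recent paper [STTZ]. Malý and Pick [MP] gave an elementary proof for first-order Sobolev spaces.

### What is new

The contribution is the proofs.

- **Section 2 is a complete proof of Theorem 1.** It works directly on the torus and uses no kernels, rearrangements, duality or transference. The test function is defined by its Fourier coefficients, so its Sobolev norm is known exactly in every dimension.
- **Section 3 proves the two-sided Marcinkiewicz bound and the critical embedding**, on $\mathbb T^d$ and $\mathbb R^d$ at once. One frequency cut replaces kernel estimates, O'Neil's inequality, real interpolation and transference.
- **Section 4 proves the distributional inequality and the remaining optimality statements.** The optimal range theorem reduces to an explicit formula.

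Sections 3 and 4 are not needed for Theorem 1. They are included so that all three main results of [SZ] are covered.

The underlying devices are classical. The test function is a Fourier version of Moser's function [Mo]. It is the equality case of the Cauchy–Schwarz step in Brezis–Gallouët [BG]. Testing a potential against the capacity of a ball is Maz'ya's idea, and frequency cutting is used in [BG, CX].

**Notation.** Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$. We put $\ell(t)=\log(e/t)$ for $0<t\le1$.

## 2. Proof of Theorem 1

Identify $\mathbb T^d$ with $[-\pi,\pi)^d$, with total measure $1$. Put $w(\xi)=(1+|\xi|^2)^{d/2}$. By Parseval's identity, $J$ maps $L_2$ isometrically onto the Sobolev space $H=H^{d/2}$ with norm
$$\|u\|_H^2=\sum_{\xi\in\mathbb Z^d}w(\xi)|\hat u(\xi)|^2.$$
Hence, for $f\ge0$,
$$\|A_f\|=\sup_{0\ne u\in H}\frac{\int f|u|^2}{\|u\|_H^2}.\tag{1}$$

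Let $\Sigma_0=\{|\xi|\le1\}$ and $\Sigma_j=\{2^{j-1}<|\xi|\le2^j\}$ for $j\geq1$. The shell $\Sigma_j$ contains $\asymp2^{jd}$ lattice points, and $w\asymp2^{jd}$ on it. Thus
$$\sum_{\xi\in\Sigma_j}\frac1{w(\xi)}\asymp1.\tag{2}$$

**Step 1: the test function.** For $0<t\le1$ let
$$B_t=\{y:|y|^d<t\},\qquad D_t=\{\xi:|\xi|^d\le1/t\}.$$
Then $|B_t|=\omega t$, where $\omega=|B_1|\le1$. Define
$$u(y)=\sum_{\xi\in D_t}\frac{e^{i\xi\cdot y}}{w(\xi)},\qquad S=\sum_{\xi\in D_t}\frac1{w(\xi)}.$$
Then $\|u\|_H^2=S$. The set $D_t$ contains $\asymp\ell(t)$ shells, so $S\gtrsim\ell(t)$ by (2).

If $y\in B_t$ and $\xi\in D_t$, then $|\xi\cdot y|\le1$ and so $\cos(\xi\cdot y)\ge\frac12$. Therefore $|u|\ge S/2$ on $B_t$, and (1) gives
$$\|A_f\|\ \ge\ \frac S4\int_{B_t}f\ \gtrsim\ \ell(t)\int_{B_t}f\qquad\text{for every }f\ge0.\tag{3}$$

**Step 2: the potential.** By convexity, there is $a>0$ such that $N(v)\ge av\ge1$ for all large $v$. For such $v$ take
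$$t=1/N(v),\qquad f=v\chi_{B_t}.$$
Then $\int N(f)=\omega\le1$, so $\|f\|_{L_N}\le1$. The hypothesis and (3) yield
$$C\ \ge\ \|A_f\|\ \gtrsim\ \frac{v\log(eN(v))}{N(v)}\ \ge\ \frac{v\log(eav)}{N(v)}.$$
Thus $v\log(e+v)\le C'N(v)$ for all large $v$. Since $(0,1)$ has finite measure, $L_N(0,1)\subset L\log L(0,1)$. ∎

## 3. The sharp bound and the critical embedding

Now let $X$ be $\mathbb T^d$ or $\mathbb R^d$. Write $d\xi$ for counting measure on $\mathbb Z^d$ in the first case, and for $(2\pi)^{-d}$ times Lebesgue measure in the second. In both cases
$$u(y)=\int\hat u(\xi)e^{i\xi\cdot y}\,d\xi,\qquad \|u\|_H^2=\int w|\hat u|^2\,d\xi.$$
Formulas (1)–(3) and their proofs hold on $\mathbb R^d$ with integrals in place of sums. We keep the notation $\omega=|B_1|$; the bound $\omega\le1$ was used only in Step 2. The operator $A_f$ is defined by its form, and Cauchy–Schwarz gives $\|A_f\|\le\|A_{|f|}\|$.

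Let $f^*(t)=\inf\{a\ge0:|\{|f|>a\}|\le t\}$ be the decreasing rearrangement. We use three textbook facts [BS, Chapter 2]:

- $\int_0^tf^*=\sup_{|F|=t}\int_F|f|$.
- The Hardy–Littlewood inequality: $\int|fg|\le\int_0^\infty f^*g^*$.
- Hardy's lemma: if $p,q\ge0$ and $\int_0^tp\le\int_0^tq$ for all $t$, then $\int\phi p\le\int\phi q$ for every nonincreasing $\phi\ge0$.

A Banach function space $E$ is *symmetric* if $f\in E$ and $g^*\le f^*$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$.

As in [SZ], put $\psi(t)=1/\ell(t)$ for $t\le1$ and $\psi(t)=t$ for $t\ge1$. The spaces $\mathtt M=\mathtt M_\psi$ and $\Lambda=\Lambda_\psi^{(2)}$ are defined by
$$\|f\|_{\mathtt M}=\sup_{t>0}\frac1{\psi(t)}\int_0^tf^*=\sup_{0<t\le1}\ell(t)\int_0^tf^*,\qquad \|u\|_\Lambda^2=\int_0^\infty (u^*)^2\,d\psi.$$
The two suprema agree because the averages of $f^*$ over $(0,t)$ are nonincreasing in $t$.

**Theorem 2** ([SZ, Propositions 7, 14, 15, 18, 19 and Lemma 20]). *On both $\mathbb T^d$ and $\mathbb R^d$:*

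**(a)** $\|u\|_\Lambda\lesssim\|u\|_H$.

**(b)** $\|A_f\|\lesssim\|f\|_{\mathtt M}$.

**(c)** *If $h\geq0$ is nonincreasing, $f\ge0$, and $f(y)=h(|y|^d)$ on $B_1$, then $\|A_f\|\gtrsim\|h\|_{\mathtt M}$.*

**(d)** *If $E$ is symmetric and $\|A_f\|\le C\|f\|_E$ for all $f\in E$, then $E\subset\mathtt M$.*

*Proof.* **(a)** Let $\|u\|_H=1$ and $0<t\le1$. Write $u=u_0+u_1$ with $\hat u_0=\hat u\chi_{D_t}$. Then $|u_0|\le\int_{D_t}|\hat u|$.

Outside $D_t$ we have $w\ge1/t$, so $\|u_1\|_2^2\le t$. By Chebyshev's inequality, $|\{|u_1|>1\}|\le t$. Hence
$$u^*(t)\le1+\int_{D_t}|\hat u|\,d\xi.\tag{4}$$

What remains is the usual proof of Hardy's inequality. Put $\tau=\ell(t)$ and $\lambda(\xi)=1+\log_+(|\xi|^d)$, so that $D_t=\{\lambda\le\tau\}$. Since $\lambda\asymp j+1$ on $\Sigma_j$, (2) gives
$$\int_{\lambda\le\tau}\lambda^{-1/2}w^{-1}\,d\xi\lesssim\tau^{1/2}.$$
Applying Cauchy–Schwarz in (4), we get
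$$u^*(t)^2\lesssim1+\tau^{1/2}\int_{\lambda\le\tau}\lambda^{1/2}w|\hat u|^2\,d\xi.$$
The substitution $\tau=\ell(t)$ turns $d\psi$ on $(0,1)$ into $\tau^{-2}d\tau$ on $(1,\infty)$. By Tonelli's theorem,
$$\int_0^1(u^*)^2\,d\psi\lesssim1+\int\lambda^{1/2}w|\hat u|^2\Big(\int_\lambda^\infty\tau^{-3/2}\,d\tau\Big)d\xi=3.$$
Finally, $\int_1^\infty(u^*)^2\,d\psi\le\|u\|_2^2\le1$.

**(b)** The Hardy–Littlewood inequality and Hardy's lemma give
$$\int|f||u|^2\le\int_0^\infty f^*(u^*)^2\le\|f\|_{\mathtt M}\|u\|_\Lambda^2.$$
Now use (a) and (1).

**(c)** We have $\int_{B_t}f=\omega\int_0^th$. Take the supremum over $t$ in (3).

**(d)** Given $\varphi\in E$, put $h(t)=\varphi^*(\omega t)$ and $f(y)=h(|y|^d)\chi_{B_1}(y)$. Then $f^*\le\varphi^*$. Also $\int_0^th\asymp\int_0^t\varphi^*$, because $\varphi^*$ is nonincreasing. By (c),
$$\|\varphi\|_{\mathtt M}\asymp\|h\|_{\mathtt M}\lesssim\|A_f\|\le C\|\varphi\|_E.\qquad∎$$

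## 4. The distributional inequality and optimality of the embedding

In this section $X=\mathbb R^d$. The Hardy-type operator of [SZ] is
$$Th(t)=\int_0^1\frac{h(s)\,ds}{\sqrt{\max(s,t)}},\qquad0<t\le1.$$

**Theorem 3** ([SZ, Theorem 3, Proposition 6, Theorem 10 and Corollary 13]).

**(a)** *For $x\in L_2(\mathbb R^d)$ and $0<t\le1$,*
$$(Jx)^*(t)\le\frac1t\int_0^t(Jx)^*\lesssim Tx^*(t).$$

**(b)** *If $0\le h\in L_2(0,\infty)$ and $x(y)=h(|y|^d)$, then $Jx(y)\gtrsim Th(|y|^d)$ for $0<|y|<1$.*

**(c)** *Let $z\ge0$ be nonincreasing on $(0,1)$ with $\int_0^1z^2d\psi<\infty$. Then there is a nonincreasing $h\ge0$ on $(0,1)$ such that $z\le Th$ and $\|h\|_2^2\le18\int_0^1z^2d\psi$.*

**(d)** *If $E$ is symmetric and $J(L_2)\subset E$, then $\Lambda\subset E$.*

The pointwise bound (a) implies the submajorization $(Jx)^*\chi_{(0,1)}\prec\prec c_dT(x^*\chi_{(0,1)})$ stated in [SZ]. Part (d) implies the inclusion $\Lambda\subset E+L_\infty$ stated there. I do not claim these slight strengthenings as new; compare [GNO].

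*Proof.* We start from the standard subordination formula [St, Chapter V]
$$J=\frac1{\Gamma(d/4)}\int_0^\infty s^{d/4-1}e^{-s}e^{s\Delta}\,ds.$$
Insert the heat kernel $(4\pi s)^{-d/2}e^{-|y|^2/(4s)}$ and substitute $s=\sigma|y|^2$. This gives $Jx=g*x$, where $\int g=1$ and
$$g(y)=c_d\,|y|^{-d/2}\int_0^\infty\sigma^{-d/4-1}e^{-\sigma|y|^2-1/(4\sigma)}\,d\sigma.$$
The last integral is positive, decreasing in $|y|$, and finite at $y=0$. Therefore
$$0<g(y)\lesssim|y|^{-d/2}\quad(y\ne0),\qquad g(y)\gtrsim|y|^{-d/2}\quad(0<|y|\le2).\tag{5}$$

**(a)** By (5), $g^*(s)\lesssim s^{-1/2}$, so $\int_Fg\lesssim|F|^{1/2}$ for every measurable $F$.

Let $|G|=t$ and put $k=g*\chi_G$, so that $\int k=t$. If $|F|=s$, then integrating in either order gives
$$\int_Fk=\int_F\int_Gg(y-y')\,dy'\,dy\lesssim\min(s\sqrt t,\ t\sqrt s).$$
Hence $k^*(s)\lesssim t/\sqrt{\max(s,t)}$. Since $g$ is even,
$$\int_G|Jx|\le\int|x|\,k\le\int_0^1x^*k^*+t\,x^*(1)\lesssim t\,Tx^*(t).$$
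The last step uses $x^*(1)\le\int_0^1x^*\le Tx^*(t)$. Take the supremum over $G$.

**(b)** Here we follow [SZ]. For $|y|,|y'|<1$, (5) and the triangle inequality give
$$g(y-y')\gtrsim\max(|y|^d,|y'|^d)^{-1/2}.$$
Multiply by $h(|y'|^d)$, integrate over $|y'|<1$, and substitute $s=|y'|^d$.

**(c)** Take
$$h(s)=3\,s^{-1/2}\,\psi(s)\,z(s^2/e).$$
On $(0,1)$ we have $d\psi=\psi^2\,ds/s$ and $\psi(s^2/e)=\psi(s)/2$. Hence
$$\|h\|_2^2=9\int_0^1z(s^2/e)^2\,d\psi(s)=18\int_0^{1/e}z^2\,d\psi.$$
If $t\le1/e$, then $z(s^2/e)\geq z(t)$ for $t<s<\sqrt{et}$, and so
$$Th(t)\ge3z(t)\int_t^{\sqrt{et}}\frac{ds}{s\,\ell(s)}=(3\log2)\,z(t)\ge2z(t).$$
If $t>1/e$, then $Th(t)\ge e^{-1/2}\,Th(1/e)\ge z(1/e)\ge z(t)$.

Finally, replace $h$ by $h^*$. This preserves the norm. Also $Th^*\ge Th$ by the Hardy–Littlewood inequality, because the kernel of $T$ is nonincreasing in $s$.

**(d)** Let $\varphi\in\Lambda$ and $z(t)=\varphi^*(\omega t)$. The function $z(|y|^d)$ has decreasing rearrangement $\varphi^*$. Since $\psi(t/\omega)\asymp\psi(t)\ge t$, Hardy's lemma gives
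$$\int_0^\infty z^2\,dt\le\int_0^\infty z^2\,d\psi\lesssim\|\varphi\|_\Lambda^2.$$
Take $h$ from (c), extend it by zero, and put $x(y)=(h+z)(|y|^d)$. Then $x\in L_2$. We claim that
$$Jx(y)\gtrsim z(|y|^d).$$

For $|y|<1$ this follows from (b) and (c). For $|y|\ge1$, integrate only over the ball of radius $1$ centred at $y-y/|y|$. Every $y'$ in this ball satisfies $|y'|\le|y|$ and $|y-y'|\le2$. So $x(y')\ge z(|y|^d)$, and $g(y-y')\gtrsim1$ by (5). This proves the claim.

Thus $\varphi^*\lesssim(Jx)^*$. Since $Jx\in E$, we conclude that $\varphi\in E$. ∎
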